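\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\cT}{\mathcal T}
\newcommand{\hn}[1]{\|#1\|_{\frac12,h}}
\newcommand{\mn}[1]{\|#1\|_{-\frac12,h}}
\newcommand{\en}[1]{\|#1\|_{1,h}}
\newcommand{\bp}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{The symmetric Nitsche method without penalty:\\
loss of stability and generic optimal convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We analyse the symmetric Nitsche method with conforming elements of any degree and no lower bound on the penalty parameter. We show that (i) the penalty free method is not stable in general, which answers a question of Burman; (ii) in two dimensions it nevertheless converges optimally in $H^1$ and $L^2$, with high probability, after a small random modification of any quasi-uniform mesh; (iii) on the unmodified mesh the same holds for all penalty parameters, of either sign, outside a set of small measure; (iv) in three dimensions these estimates hold with a loss of half an order, which is sharp for affine elements. The error estimates follow from an abstract averaging theorem that takes the place of the inf-sup condition.
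\end{abstract}

\section{Introduction}

Nitsche's method \cite{Nit} imposes Dirichlet conditions through a consistent and symmetric formulation. Its classical analysis requires a penalty parameter large enough to make the bilinear form coercive. The method also arises when the multiplier is eliminated from the stabilised formulation of Barbosa and Hughes \cite{BH,Ste}, and the requirement then becomes an upper bound on the stabilisation parameter. Parameter free symmetric variants such as \cite{Leh} keep coercivity by adding other stabilising terms.

Burman \cite{Bu12} proved that the penalty can be dropped from the non-symmetric method, and from the symmetric method if nonconforming elements are used. In one dimension the symmetric method without penalty was analysed by Dupire, Boufflet, Dambrine and Villon \cite{DBDV}, who also found it numerically unreliable on unfitted meshes in two dimensions. A one-dimensional result for discontinuous elements is given in \cite{BEMS}. On fitted meshes of a square, Burman \cite{Bu14} observed optimal convergence of the conforming symmetric method without penalty. He posed two problems: the stability of this method, and the $L^2$-accuracy of the non-symmetric one. The second has been treated by Chen, Liu and Zhang \cite{CLZ}. We know of no answer to the first, and of no convergence theorem in dimension $d\ge2$ for the conforming symmetric method below the coercivity threshold.

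Here we provide both, for elements of any degree $k$.
\begin{itemize}
\item \emph{Stability fails.} Every quasi-uniform mesh can be deformed near the boundary so that the penalty free matrix is singular (Theorem \ref{singular}). For $k=1$ on uniform meshes the inf-sup constant is $O(h)$ (Theorem \ref{uniform}). Every mesh also has a local refinement on which the method is uniformly stable (Theorem \ref{stable}), so the failure is not universal.
\item \emph{In two dimensions, optimal convergence holds regardless.} On any quasi-uniform mesh, the $H^1$- and $L^2$-errors for a smooth solution are at most $th^k$ and $th^{k+1}$, except when the penalty lies in a set of measure $O(1/t)$. The same holds with penalty exactly zero if the parameter is instead a slight stretching of the boundary layer of the mesh, after a bounded number of elements near the corners have been split. This is our main result, Theorem \ref{main}.
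\item \emph{In three dimensions, half an order is lost.} The corresponding rates are $h^{k-1/2}$ and $h^{k+1/2}$. For $k=1$ they are attained with a quadratic polynomial as the exact solution, and there is then no convergence in the maximum norm (Theorem \ref{sharp}).
\end{itemize}

The role of the dimension can be explained as follows. There are $N\simeq h^{1-d}$ boundary unknowns, and for most parameters the inverse of the discrete operator has norm $O(N)$. On a \emph{given} right hand side, however, it usually amplifies by only $O(N^{1/2})$. The right hand side that matters is concentrated in a strip of width $O(h)$ and has size $h^{k+1/2}$. The product $h^{k+1-d/2}$ is optimal when $d=2$.

The tools for the averaging come from spectral theory: Mourre's positivity condition \cite{Mou}, Wegner's estimate \cite{Weg} and spectral averaging \cite{CHM}. The gain of a square root on a fixed vector is known for Gaussian random matrices \cite{APSSS}, and resolvent bounds for most parameters are known in scattering theory \cite{LSW}. The main new step is to show that a mesh deformation can supply the positivity which the missing penalty would have given.

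As model problem we take
\begin{equation}\label{poisson}
-\Delta u=f\ \text{ in }\Omega,\qquad u=g\ \text{ on }\Gamma:=\partial\Omega,
\end{equation}
where $\Omega\subset\mathbb R^d$, $d=2,3$, is a bounded convex polytope with sides $\Gamma_j$ and outward normal $n$. A conforming simplicial mesh $\cT$ of $\Omega$ is called \emph{$(h,\varrho)$-regular} if its elements have diameter at most $h/\varrho$ and inradius at least $\varrho h$. The nominal size $h$ is kept fixed when a mesh is modified. Let $V_h$ be the space of continuous piecewise polynomials of degree $k\ge1$ and $V_h^0:=V_h\cap H_0^1(\Omega)$. The Lagrange interpolants of degrees $k$ and $1$ are $I_h$ and $I_h^1$. With $(\cdot,\cdot)$ and $\bp\cdot\cdot$ the $L^2$-products on $\Omega$ and $\Gamma$, set
\[
A_\gamma(v,w):=(\nabla v,\nabla w)-\bp{\partial_nv}{w}-\bp{v}{\partial_nw}+\gamma h^{-1}\bp vw .
\]
The method is: find $u_h\in V_h$ such that
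\begin{equation}\label{fem}
A_\gamma(u_h,v)=(f,v)-\bp g{\partial_nv}+\gamma h^{-1}\bp gv\qquad\forall v\in V_h.
\end{equation}
For $u\in H^2(\Omega)$ this is equivalent to $A_\gamma(u-u_h,v)=0$ for all $v\in V_h$. We write $\|\cdot\|_D$ for the norm of $L^2(D)$, omitting $D=\Omega$, and put
\[
\|v\|_{\pm\frac12,h}:=h^{\mp\frac12}\|v\|_\Gamma,\qquad \en v^2:=\|\nabla v\|^2+\hn v^2 .
\]
The norm dual to $\en\cdot$ on $V_h$ is $\|\cdot\|_*$. With $A_\gamma v:=A_\gamma(v,\cdot)$, the inf-sup constant is
\[
\beta_\gamma(\cT):=\min_{0\ne v\in V_h}\|A_\gamma v\|_*/\en v .
\]
We fix an arbitrary $G\ge1$ and assume $|\gamma|\le G$. Unless otherwise stated, the constants $c,C,\varrho'$ and those hidden in $\lesssim$ depend only on $\Omega,k,\varrho,G$. Throughout, $h$ is smaller than a constant with the same dependence.

If $K$ is any simplex, with height $H_F$ over its face $F$, then by affine invariance
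\begin{equation}\label{trace}
H_F\|q\|_F^2\le c_t\|q\|_K^2\qquad\forall q\in P_k(K),
\end{equation}
where $c_t$ depends only on $k$ and $d$. Hence $\mn{\nabla v}\lesssim\|\nabla v\|$ on $V_h$, the form $A_\gamma$ is bounded in $\en\cdot$, and
\begin{equation}\label{garding}
\tfrac12\en v^2\le A_\gamma(v,v)+C\hn v^2\qquad\forall v\in V_h.
\end{equation}

\section{Abstract setting}\label{sec:abstract}

In this section $V$ is a finite dimensional real Hilbert space with product $(\cdot,\cdot)$ and norm $\|\cdot\|$, complexified when needed. Let $A(z)$ be a family of operators on $V$ that is analytic in the disc $|z|<\delta_0$, satisfies $\|A(z)\|\le M$ there, and is real and symmetric for real $z$. We make two assumptions, with $\alpha>0$ and $N\ge1$.

\medskip\noindent\textbf{Assumption [A1]:} $(A(0)v,v)\ge\alpha\|v\|^2$ on a subspace of codimension at most $N$.

\medskip\noindent\textbf{Assumption [A2]:} $(A'(0)v,v)\ge\alpha\|v\|^2-M\|A(0)v\|^2$ for all $v\in V$.

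\medskip\noindent The second assumption asks for monotonicity only on vectors that are nearly in the kernel.

\begin{example}\label{expenalty}
Let $V=V_h$ with the norm $\en\cdot$, and let $A(z)$ represent the form $A_{\gamma+z}$. Then [A1] holds with the subspace $V_h^0$ and $N\lesssim h^{1-d}$. Since $(A'(0)v,v)=\hn v^2$, [A2] follows from \eqref{garding} and Young's inequality.
\end{example}

\begin{theorem}\label{averaging}
Assume \textup{[A1]} and \textup{[A2]}. There are $s_0\in(0,\delta_0)$ and $C$, depending only on $\alpha,M,\delta_0$, with the following properties. The operator $A(s)$ is singular for at most $N$ values of $s\in J:=[-s_0,s_0]$, and
\begin{equation}\label{wegner}
\meas\{s\in J:\|A(s)^{-1}\|\ge1/\eta\}\le CN\eta\qquad\forall\eta>0.
\end{equation}
If $r:J\to V$ is bounded by $R$ and has Lipschitz constant at most $R$, then
\begin{equation}\label{fixedvector}
\meas\{s\in J:\|A(s)^{-1}r(s)\|>tN^{1/2}R\}\le C/t\qquad\forall t>0.
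\end{equation}
\end{theorem}

\begin{proof}
Cauchy's estimates bound $A'$ and $A''$ on $|z|\le\delta_0/2$. In particular $\|A(0)v\|^2\le2\|A(s)v\|^2+Cs^2\|v\|^2$. We can therefore choose $a\le\delta_0/4$ so that both assumptions hold at every $s\in[-a,a]$, with constants $\alpha/2$ and $2M$. Put $s_0:=a/2$.

\emph{Step 1: eigenvalues.} Let $\lambda_1(s)\le\lambda_2(s)\le\dots$ be the eigenvalues of $A(s)$. The min-max principle gives $\lambda_j\ge\alpha/2$ for $j>N$. By Rellich's theorem \cite[Section II.6]{Kato}, each $\lambda_j$ is continuous and piecewise analytic, with $\lambda_j'=(A'v_j,v_j)$ for a unit eigenvector $v_j$. Thus $\lambda_j'\ge\alpha/2-2M\lambda_j^2$. There is then $\eta_0\in(0,\alpha/2)$ such that $\lambda_j'\ge\alpha/4$ wherever $|\lambda_j|\le\eta_0$. For $0\le\eta<\eta_0$ the set $\{|\lambda_j|\le\eta\}$ is consequently an interval of length at most $8\eta/\alpha$, and it is empty for $j>N$. This proves the first two claims, since \eqref{wegner} is trivial for $\eta\ge\eta_0$.

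\emph{Step 2: complex parameters.} Let $z=s+i\eta$ with $|s|\le a$ and $0<\eta\le\eta_1$. Then $A(z)=A(s)+i\eta A'(s)+O(\eta^2)$. Assumption [A2] extends to complex vectors, and $\|A(s)v\|\le\|A(z)v\|+C\eta\|v\|$. For $\eta_1$ small enough we obtain
\begin{equation}\label{dissip}
\tfrac\alpha4\eta\|v\|^2\le\im(A(z)v,v)+4M\eta\|A(z)v\|^2 .
\end{equation}
Hence $A(z)$ is invertible and $\|A(z)^{-1}\|\le C/\eta$. Fix $b\in V$. The function $F(z):=(A(z)^{-1}b,b)$ is analytic and $|F(z)|\le C\|b\|^2/\im z$. Taking $v=A(z)^{-1}b$ in \eqref{dissip} gives
\begin{equation}\label{imF}
\tfrac\alpha4\eta\|A(s+i\eta)^{-1}b\|^2\le-\im F(s+i\eta)+4M\eta\|b\|^2 .
\end{equation}
Let $\eta\le\eta_1/2$, and integrate $(a^2-z^2)F(z+i\eta)$ around the rectangle $[-a,a]\times[0,\eta_1/2]$. On the top and the two vertical sides we have $|a^2-z^2|\le C\im z$, so the integrand there is at most $C\|b\|^2$ in modulus. By Cauchy's theorem,
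\[
\Big|\int_{-a}^a(a^2-s^2)F(s+i\eta)\,ds\Big|\le C\|b\|^2 .
\]
Multiplying \eqref{imF} by $a^2-s^2$ and integrating, we find
\begin{equation}\label{smooth}
\int_J\|A(s+i\eta)^{-1}b\|^2\,ds\le C\eta^{-1}\|b\|^2 .
\end{equation}
Since $r(s)=r(0)+\int_0^sr'(\sigma)\,d\sigma$, we have
\[
\|A(s+i\eta)^{-1}r(s)\|\le\|A(s+i\eta)^{-1}r(0)\|+\int_J\|A(s+i\eta)^{-1}r'(\sigma)\|\,d\sigma .
\]
Minkowski's inequality and \eqref{smooth} now yield
\begin{equation}\label{smooth2}
\int_J\|A(s+i\eta)^{-1}r(s)\|^2\,ds\le C\eta^{-1}R^2 .
\end{equation}

\emph{Step 3: return to the real axis.} We may assume $t\ge2/\eta_1$. Take $\eta:=1/(tN)$. By \eqref{wegner}, \eqref{smooth2} and Chebyshev's inequality, the two bounds
\[
\|A(s)^{-1}\|\le1/\eta,\qquad\|A(s+i\eta)^{-1}r(s)\|\le tN^{1/2}R
\]
hold outside a set of measure $C/t$. Where they hold, the identity
\[
A(s)^{-1}=\big[I+A(s)^{-1}\big(A(s+i\eta)-A(s)\big)\big]A(s+i\eta)^{-1}
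\]
gives $\|A(s)^{-1}r(s)\|\le CtN^{1/2}R$. Rescaling $t$ proves \eqref{fixedvector}.
\end{proof}

\section{Positivity by stretching of the boundary layer}

If the penalty is to stay equal to zero, the parameter must come from the mesh. We first show that functions nearly in the kernel of $A_0$ oscillate along $\Gamma$. We then construct a deformation that raises the energy of such functions. In this section $\cT$ is any $(h,\varrho)$-regular mesh. For a boundary face $F$ of an element $K$, the opposite vertex is denoted by $x_F$. We use the elementary bound
\begin{equation}\label{sides}
\dist(x,\Gamma_i)\gtrsim\dist(x,\partial\Gamma_j)\qquad\text{for }x\in\Gamma_j,\ i\ne j,
\end{equation}
where $\partial\Gamma_j$ is the relative boundary of the side.

\subsection{Stability up to the tangential gradient}

The following test function is a variant of the one in \cite{Bu12}.

\begin{lemma}\label{phi}
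For $v\in V_h$, let $\varphi(v)\in V_h^0$ be the piecewise affine function equal to $-v$ at the interior vertices. Then
\[
\|\nabla\varphi(v)\|\lesssim\en v,\qquad A_0(v,\varphi(v))\le-c\hn v^2+C\|\nabla v\|^2 .
\]
\end{lemma}

\begin{proof}
Write $\varphi=\varphi(v)$. The function $\varphi+I_h^1v$ equals $v$ at the boundary vertices and vanishes at the others, so $\|\nabla(\varphi+I_h^1v)\|\lesssim\hn v$. Also $\|\nabla I_h^1v\|\lesssim\|\nabla v\|$. This gives the first bound.

If $x_F$ is an interior vertex, then $\partial_n\varphi=v(x_F)/H_F$ on $F$. Since $\|v-v(x_F)\|_F^2\lesssim h\|\nabla v\|_K^2$,
\[
\bp v{\partial_n\varphi}_F\ge(2H_F)^{-1}\|v\|_F^2-C\|\nabla v\|_K^2 .
\]
If $x_F\in\Gamma$, then $\varphi=0$ on $K$. By \eqref{sides} there is a face $F'$ of the first kind within distance $Ch$ of $F$. Joining the two faces by a chain of boundedly many elements, with union $\omega$, gives $h^{-1}\|v\|_F^2\lesssim h^{-1}\|v\|_{F'}^2+\|\nabla v\|_\omega^2$. Summing over the faces, we get
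\[
\bp v{\partial_n\varphi}\ge c\hn v^2-C\|\nabla v\|^2 .
\]
The second bound follows from $A_0(v,\varphi)=(\nabla v,\nabla\varphi)-\bp v{\partial_n\varphi}$ and Young's inequality.
\end{proof}

\begin{lemma}\label{tangential}
With $\nabla_\Gamma$ the tangential gradient,
\[
\en v\lesssim\|A_0v\|_*+\mn{\nabla_\Gamma v}\qquad\forall v\in V_h.
\]
\end{lemma}

\begin{proof}
Let $w\in V_h$ be the Scott--Zhang interpolant \cite{SZ} of the harmonic extension of $v|_\Gamma$. This interpolant is $H^1$-stable and preserves discrete traces. So $w=v$ on $\Gamma$ and
\begin{equation}\label{lift}
\|\nabla w\|^2\lesssim\|v\|_{H^{1/2}(\Gamma)}^2\lesssim\|v\|_\Gamma\|v\|_{H^1(\Gamma)}\le\en v\big(h\en v+\mn{\nabla_\Gamma v}\big).
\end{equation}
In particular $\en w\lesssim\en v$. We reverse the sign of the trace in the test function, as in T-coercivity arguments \cite{BCZ}:
\[
A_0(v,v-2w)=\|\nabla v\|^2-2(\nabla v,\nabla w)+2\bp v{\partial_nw}.
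\]
Thus $\|\nabla v\|^2\lesssim(\|A_0v\|_*+\|\nabla w\|)\en v$. Lemma \ref{phi} gives $\hn v^2\lesssim\|\nabla v\|^2+\|A_0v\|_*\en v$. Together these imply $\en v\lesssim\|A_0v\|_*+\|\nabla w\|$. Insert \eqref{lift}, and use Young's inequality and the smallness of $h$.
\end{proof}

\subsection{Construction of the deformed meshes}

For the side $\Gamma_j$, write $x=x'+y\nu_j$, where $x'$ lies in the hyperplane of $\Gamma_j$ and $\nu_j$ is the inward unit normal.

\begin{lemma}\label{field}
For $L$ large enough and $h\le h_0(L)$ there is a continuous piecewise affine field $Y=\sum_j\psi_j\nu_j$ with the following properties, where $C$ is independent of $L$.
\begin{itemize}
\item[(i)] $Y$ vanishes on $\Gamma$ and at distance more than $6L^2h$ from $\Gamma$, and $|Y|\le2Lh$. On each element at most one $\psi_j$ is nonzero.
\item[(ii)] $|\nabla\psi_j|\le1+C/L$ and $\nu_j\cdot\nabla\psi_j\ge-C/L$.
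\item[(iii)] If $K$ has a face $F\subset\Gamma_j$, then $Y=\theta_Ky\nu_j$ on $K$, with a constant $\theta_K\in[0,1]$. We have $\theta_K=1$ if $\dist(F,\partial\Gamma_j)\ge4L^3h$, and $\theta_K=0$ if $K$ touches another side.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $\zeta\in C^2[0,\infty)$ with $\zeta(y)=y$ for $y\le Lh$, $\zeta(y)=0$ for $y\ge5L^2h$, and
\[
0\le\zeta\le2Lh,\qquad-1/L\le\zeta'\le1,\qquad|\zeta''|\le C/(Lh).
\]
Choose a cut-off $\chi_j(x')\in[0,1]$, supported in the points of $\Gamma_j$ at distance at least $L^3h$ from $\partial\Gamma_j$. We take it equal to $1$ where this distance is at least $3L^3h$, with $|D^m\chi_j|\le C(L^3h)^{-m}$ for $m=1,2$. Set $\psi_j:=I_h^1(\chi_j\zeta)$.

By \eqref{sides}, the support of $\chi_j\zeta$ is at distance at least $(cL^3-5L^2)h$ from the other sides. For large $L$ this gives (i) and the last statement in (iii). The second derivatives of $\chi_j\zeta$ are bounded by $C/(Lh)$. Hence $\nabla\psi_j=\chi_j\zeta'\nu_j+O(1/L)$, which gives (ii). Finally, (iii) holds with $\theta_K=\chi_j(x_F')$ when $L\ge1/\varrho$.
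\end{proof}

Near the sets $\partial\Gamma_j$ the field $Y$ does not stretch the boundary elements fully. We correct this in two steps.

First split at its incentre every element of $\cT$ with more than one face on $\Gamma$, and construct $Y$ on the resulting mesh. Then split at its incentre every element $K$ that has a face on some $\Gamma_j$ and has $\theta_K<1$. Call the new mesh $\cT^0$ and define
\[
X:=Y+(1-\theta_K)\dist(\cdot,\partial K)\,\nu_j\ \text{ on each such }K,\qquad X:=Y\ \text{ elsewhere}.
\]
No element has been split more than twice, so the regularity of $\cT^0$ is independent of $L$. The function $\dist(\cdot,\partial K)$ is affine, with a unit gradient, on each piece of $K$. It equals $y$ on the piece containing the boundary face. Therefore $X$ is continuous, piecewise affine on $\cT^0$ and zero on $\Gamma$. Moreover,
\begin{equation}\label{gradX}
\begin{aligned}
&\nabla X=\nu\otimes b\ \text{ with }|\nu|=1,\ |b|\le1+C/L\le2&&\text{on every element},\\
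&\nabla X=n\otimes n&&\text{on every element with a face on }\Gamma.
\end{aligned}
\end{equation}
Extend $X$ by zero. For $|s|\le1/4$ the map $\Phi_s:=\mathrm{id}+sX$ is a bi-Lipschitz homeomorphism of $\mathbb R^d$ that fixes the complement of $\Omega$. So
\[
\cT^s:=\Phi_s(\cT^0)
\]
is an $(h,\varrho')$-regular mesh of $\Omega$. The constant $L$ will be fixed in the next lemma. Vertices then move by at most $C|s|h$, and only within distance $Ch$ of $\Gamma$. For $d=2$ the number of split elements is bounded independently of $h$.

\subsection{Verification of the abstract assumptions}

Let $V_h$ now be the space on $\cT^0$. Composition with $\Phi_s$ identifies the space on $\cT^s$ with $V_h$, with uniformly equivalent norms. By the change of variables and Nanson's formula, the form $A_\gamma$ on $\cT^s$ becomes
\begin{equation}\label{pullback}
A^s(v,w):=(D_s\nabla v,\nabla w)-\bp{D_s\nabla v\cdot n}{w}-\bp v{D_s\nabla w\cdot n}+\gamma h^{-1}\bp vw,
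\end{equation}
where
\[
D_s:=\det(I+s\nabla X)\,(I+s\nabla X)^{-1}(I+s\nabla X)^{-T}.
\]
This family is analytic and uniformly bounded on $V_h$ for complex $|s|<1/4$. It satisfies [A1] with the subspace $V_h^0$.

\begin{lemma}\label{mourre}
One can fix $L$, depending only on $\Omega,k,\varrho,G$, so that the family \eqref{pullback} satisfies \textup{[A2]} uniformly in $h$ and in $\gamma\in[0,G]$.
\end{lemma}

\begin{proof}
Let a dot denote the derivative at $s=0$. By \eqref{gradX},
\[
\dot D=(\nu\cdot b)I-\nu\otimes b-b\otimes\nu .
\]
This matrix has the eigenvalues $\pm|b|$ and, if $d=3$, also $\nu\cdot b$. Hence $I+\dot D\ge-(C/L)I$ everywhere. On elements with a face on $\Gamma$ we have $I+\dot D=2(I-n\otimes n)$, which annihilates $n$. The flux terms therefore cancel in the sum $A_\gamma+\dot A$. Using \eqref{trace} on those elements, we get
\begin{align*}
A_\gamma(v,v)+\dot A(v,v)&=((I+\dot D)\nabla v,\nabla v)+\gamma\hn v^2\\
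&\ge c\mn{\nabla_\Gamma v}^2+\gamma\hn v^2-\frac CL\|\nabla v\|^2 .
\end{align*}
We have $\|A_0v\|_*\le\|A_\gamma v\|_*+\gamma\hn v$ and $\gamma^2\le G\gamma$. So Lemma \ref{tangential} on $\cT^0$ gives
\[
\en v^2\lesssim\|A_\gamma v\|_*^2+\gamma\hn v^2+\mn{\nabla_\Gamma v}^2 .
\]
Combine these bounds with $A_\gamma(v,v)\le\|A_\gamma v\|_*\en v$ and Young's inequality to obtain
\[
\dot A(v,v)\ge(c-C/L)\en v^2-C\|A_\gamma v\|_*^2 .
\]
The constants do not depend on $L$, because the regularity of $\cT^0$ does not. It remains to take $L$ large.
\end{proof}

\section{Error estimates without a lower bound on the penalty}

We can now prove the main result. It covers the following one-parameter families of discretisations.
\begin{itemize}
\item[(a)] \emph{Variable penalty.} The mesh is $\cT$ and the parameter is $p=\gamma\in P:=[-G,G]$.
\item[(b)] \emph{Fixed penalty, in particular $\gamma=0$.} A value $\gamma\in[0,G]$ is fixed, the mesh is $\cT^s$, and the parameter is $p=s\in P:=[-s_0,s_0]$.
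\end{itemize}
Here $s_0>0$ is given by Theorem \ref{averaging} and Lemma \ref{mourre}. It depends only on $\Omega,k,\varrho,G$.

\begin{theorem}\label{main}
Let $d\in\{2,3\}$ and $k\ge1$, and let $\cT$ be any $(h,\varrho)$-regular mesh. In both cases \textup{(a)} and \textup{(b)}, problem \eqref{fem} is uniquely solvable except for at most $Ch^{1-d}$ values of $p$. Its inf-sup constant $\beta$ satisfies
\begin{equation}\label{betameasure}
\meas\{p\in P:\beta\le\eta\}\le Ch^{1-d}\eta\qquad\forall\eta>0 .
\end{equation}
If $u\in W^{k+1,\infty}(\Omega)$ and $t>0$, then
\begin{equation}\label{error}
\en{u-u_h}+h^{-1}\|u-u_h\|\le t\,h^{k+1-d/2}\,|u|_{W^{k+1,\infty}(\Omega)}
\end{equation}
for all $p\in P$ outside a set of measure at most $C/t$.
\end{theorem}

\begin{proof}
In case (a), cover $P$ by boundedly many intervals $\gamma_0+J$ with $\gamma_0\in P$. On each of them put $A^s:=A_{\gamma_0+s}$, $X:=0$ and $\Phi_s:=\mathrm{id}$. In case (b), use \eqref{pullback}. All discrete spaces and operators refer to the mesh at $s=0$. Theorem \ref{averaging} applies with $N\lesssim h^{1-d}$, by Example \ref{expenalty} and Lemma \ref{mourre}. It gives the solvability statement and \eqref{betameasure}. Polynomials of degree $k$ are reproduced by the method, so we may assume $|u|_{W^{k+1,\infty}(\Omega)}=1$.

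\emph{Step 1: interpolation.} Set $\rho_s:=(1-I_h)(u\circ\Phi_s)$ and $[v]:=h^{-1}\|v\|_{L^\infty}+\|\nabla v\|_{L^\infty}$. We claim that
\begin{equation}\label{rho}
[\rho_s]\lesssim h^k,\qquad[\rho_s-\rho_{s'}]\lesssim h^k|s-s'| .
\end{equation}
Let $q$ be the Taylor polynomial of $u$ of degree $k$ at a point of an element $K$. As $\Phi_s$ is affine on $K$, we have $\rho_s=(1-I_h)((u-q)\circ\Phi_s)$ there. On the convex set of points of $\Omega$ within distance $Ch$ of $K$, we have $|D^j(u-q)|\lesssim h^{k+1-j}$ for $j=0,1,2$. The claim follows from the chain rule, the bounds $|X|\lesssim h$ and $|\nabla X|\le2$, and the stability of $I_h$ in the norm $[\cdot]$.

\emph{Step 2: reduction to the boundary strip.} Let $R_h:H_0^1(\Omega)\to V_h^0$ be the Ritz projection. On convex polygons and polyhedra with quasi-uniform meshes it satisfies
\[
\|\nabla R_hv\|_{L^\infty}\lesssim\|\nabla v\|_{L^\infty}\qquad\forall v\in H_0^1(\Omega)\cap W^{1,\infty}(\Omega),
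\]
see \cite{RS,GLRS,DLSW}. We use this to gain half an order in the boundary strip; maximum norm information serves the same purpose in \cite{CLZ}. Put $\kappa:=\min\{1,\dist(\cdot,\Gamma)/h\}$ and $w:=R_h(\kappa\rho_0)$. Then $\|\nabla w\|_{L^\infty}\lesssim h^k$. Define
\[
e_s:=u_h\circ\Phi_s-I_h(u\circ\Phi_s)-w\in V_h .
\]
Then $(u-u_h)\circ\Phi_s=\rho_s-w-e_s$, and Galerkin orthogonality reads
\[
A^s(e_s,v)=A^s(\rho_s-w,v)=:r_s(v)\qquad\forall v\in V_h .
\]
We show that
\begin{equation}\label{residual}
\|r_0\|_*\lesssim h^{k+1/2},\qquad\|r_s-r_{s'}\|_*\lesssim h^{k+1/2}|s-s'| .
\end{equation}
Given $v\in V_h$, let $v_\Gamma\in V_h$ agree with $v$ at the boundary nodes and vanish at the other nodes. Then $v-v_\Gamma\in V_h^0$ and $\|\nabla v_\Gamma\|\lesssim\hn v$. By the definition of $w$,
\[
(\nabla(\rho_0-w),\nabla v)=(\nabla((1-\kappa)\rho_0),\nabla v)+(\nabla(\kappa\rho_0-w),\nabla v_\Gamma).
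\]
Both integrands on the right are supported in a strip of measure $O(h)$, and their first factors are $O(h^k)$ pointwise. So both terms are bounded by $Ch^{k+1/2}\en v$. The boundary terms of $r_0(v)$ obey the same bound, since $w=0$ on $\Gamma$ and
\[
\mn{\nabla(\rho_0-w)}+\hn{\rho_0}\lesssim h^{k+1/2}.
\]
Next,
\[
r_s-r_{s'}=(A^s-A^{s'})(\rho_s-w,\cdot)+A^{s'}(\rho_s-\rho_{s'},\cdot).
\]
The volume integrands vanish outside the support of $X$, which has measure $O(h)$. The coefficients of $A^s$ are Lipschitz in $s$. So \eqref{rho} and the same estimates give the second bound in \eqref{residual}.

\emph{Step 3: conclusion.} Let $t\ge1$. By \eqref{fixedvector} and \eqref{residual}, outside a set of measure $C/t$,
\[
\en{u-u_h}\lesssim\en{\rho_s-w}+\en{e_s}\lesssim h^k+t\,h^{(1-d)/2}h^{k+1/2}\lesssim t\,h^{k+1-d/2}.
\]
The duality argument needs no discrete stability. Let $e:=u-u_h$, and let $z\in H_0^1(\Omega)$ solve $-\Delta z=e$. By convexity $\|z\|_{H^2(\Omega)}\lesssim\|e\|$. With $z_h$ the affine interpolant of $z$ on the mesh used to compute $u_h$,
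\[
\|e\|^2=A_\gamma(e,z-z_h)=(\nabla e,\nabla(z-z_h))-\bp e{\partial_n(z-z_h)}\lesssim h\en e\|e\| .
\]
Rescaling $t$ gives \eqref{error} for large $t$. For bounded $t$ the claim is trivial.
\end{proof}

\begin{corollary}
Let $d=2$, $u\in W^{k+1,\infty}(\Omega)$ and $\varepsilon>0$. Consider any sequence of $(h_m,\varrho)$-regular meshes with $h_m\le2^{-m}$. In both cases \textup{(a)} and \textup{(b)}, almost every fixed $p\in P$ has the following property: for all large $m$, problem \eqref{fem} is uniquely solvable and
\[
\|u-u_{h_m}\|+h_m\|\nabla(u-u_{h_m})\|\le h_m^{k+1}|\log h_m|^{1+\varepsilon}|u|_{W^{k+1,\infty}(\Omega)} .
\]
\end{corollary}

\begin{proof}
Take $t=|\log h_m|^{1+\varepsilon}$ in Theorem \ref{main} and apply the Borel--Cantelli lemma.
\end{proof}

\begin{remark}
The deformation may be as small as one likes. If $s$ is drawn uniformly from $[-s_1,s_1]$ with $s_1\le s_0$, the penalty free method satisfies \eqref{error} with probability at least $1-C/(s_1t)$, uniformly in $h$. The exceptional set depends on $u$ and on the mesh, and nothing is claimed for a prescribed value of $p$. Theorem \ref{singular} shows that such a claim would be false.
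\end{remark}

\begin{remark}
Consider the symmetric Barbosa--Hughes method with stabilisation parameter $\delta>0$ and discontinuous multipliers of degree $k$ on the trace mesh. Eliminating the multiplier gives \eqref{fem} with $\gamma=1/\delta$, see \cite{Ste}. Case (a) therefore gives convergence of that method for almost every $\delta>0$, without the usual upper bound on $\delta$.
\end{remark}

\section{Stability of the penalty free formulation}

We turn to the question asked in \cite{Bu14}: is $\beta_0(\cT)$ bounded below on shape regular, quasi-uniform meshes?

\subsection{Singular meshes}

\begin{theorem}\label{singular}
Let $d\in\{2,3\}$, $k\ge1$, and let $\cT$ be $(h,\varrho)$-regular. By moving the interior vertices within distance $Ch$ of $\Gamma$ by at most $Ch$, one obtains an $(h,\varrho')$-regular mesh $\cT^-$ with $\beta_0(\cT^-)=0$.
\end{theorem}

\begin{proof}
We compare the number of negative eigenvalues of the matrix of $A_0$ at the two ends of a path of meshes.

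\emph{The original mesh.} For $x_0\in\Gamma$ and $m$ large, let $v:=I_h^1(1-|x-x_0|/(mh))_+$. If $mh$ is small, then
\[
\|\nabla v\|^2\lesssim(mh)^{d-2}\lesssim m^{-1}\hn v^2 .
\]
For $0<\varepsilon\le1$, Lemma \ref{phi} gives
\[
A_0(v+\varepsilon\varphi(v),v+\varepsilon\varphi(v))\le\big(Cm^{-1/2}-2c\varepsilon+C\varepsilon^2\big)\hn v^2 .
\]
Fix $\varepsilon$ and then $m$ so that this is negative. The function $v+\varepsilon\varphi(v)$ is supported within distance $Ch$ of $x_0$. Choosing such functions with disjoint supports shows that there are at least $c_0h^{1-d}$ negative eigenvalues, with $c_0>0$.

\emph{The stretched mesh.} Let $\tau>1$. Apply Lemma \ref{field} to $\cT$, with a new value of $L$ so large that $1+s\nu_j\cdot\nabla\psi_j\ge1/2$ for $0\le s\le\tau-1$. The map $\mathrm{id}+s\psi_j\nu_j$ is increasing on every line parallel to $\nu_j$, and is the identity outside the support of $\psi_j$. Hence $(\mathrm{id}+sY)(\cT)$, $0\le s\le\tau-1$, is a path of meshes of $\Omega$, with regularity depending only on $\varrho$ and $\tau$.

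At $s=\tau-1$, each element with $\theta_K=1$ has exactly one boundary face, and height at least $\tau\varrho h$ over it. Put $\ell:=\tau\varrho h/c_t$. Suppose that $v$ vanishes on the boundary faces of the elements with $\theta_K<1$. This imposes at most $C(L)h^{2-d}$ linear conditions. By \eqref{trace}, summing over the remaining boundary faces,
\[
A_0(v,v)\ge\sum_F\big(\ell\|\nabla v\|_F^2-2\|\partial_nv\|_F\|v\|_F\big)\ge\ell\|\nabla_\Gamma v\|_\Gamma^2-\ell^{-1}\|v\|_\Gamma^2 .
\]
Divide the sides into at most $C\ell^{1-d}$ convex pieces of diameter at most $\ell$. If $v$ has mean zero on each piece, then $\|v\|_\Gamma\le(\ell/\pi)\|\nabla_\Gamma v\|_\Gamma$ by \cite{PW}, and so $A_0(v,v)\ge0$. The number of negative eigenvalues is therefore at most
\[
C\tau^{1-d}h^{1-d}+C(L)h^{2-d},
\]
with $C$ independent of $\tau$ and $L$. Choose $\tau$ large, then $L$, then $h$ small, so that this is less than $c_0h^{1-d}$. The matrix in the nodal basis is symmetric and continuous in $s$, so it is singular somewhere on the path.
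\end{proof}

\subsection{Uniform meshes}

The instability is also present on the most regular meshes. The Kuhn triangulation divides each cube of the lattice $\mathbb Z^d$ into $d!$ simplices that share the diagonal $(1,\dots,1)$. Fix $R>0$ and an invertible matrix $B$. We call $\cT$ \emph{locally uniform} if it has a boundary vertex $x_h$ with the following property. In the ball of radius $R$ about $x_h$, the domain and the mesh are the images of $\{z_d>0\}$ and its Kuhn triangulation under $z\mapsto x_h+hBz$. This includes the standard meshes of the square and the cube, and the successive uniform refinements of any triangulation of a polygon.

\begin{theorem}\label{uniform}
If $k=1$ and $\cT$ is locally uniform, then $\beta_0(\cT)\le Ch$, where $C$ depends also on $B$ and $R$.
\end{theorem}

\begin{proof}
Rescale lengths so that $h=1$; this does not change $\beta_0$. Neither does allowing complex functions. The box $\{|z|_\infty\le m,\ z_d\ge0\}$ lies in the uniform region for an integer $m$ comparable to the original $h^{-1}$. We must show that $\beta_0\lesssim1/m$, and we may assume that $m$ is large.

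Let $\phi_z$ be the hat functions of the half-space mesh. For $\omega\in\mathbb R$ and $c=(c_0,\dots,c_{m-1})\in\mathbb C^m$, set
\[
v:=\sum_{0\le z_d<m}c_{z_d}e^{i\omega(z_1+\dots+z_{d-1})}\phi_z .
\]
By translation invariance,
\[
A_0(v,\phi_z)=e^{i\omega(z_1+\dots+z_{d-1})}(S(\omega)c)_{z_d}\qquad\text{for }z_d<m,
\]
where $S(\omega)$ is Hermitian, tridiagonal and continuous in $\omega$. The number $c^*S(\omega)c$ is the contribution of one column of lattice cells to $A_0(v,\bar v)$.

On a boundary face, $z_1+\dots+z_{d-1}$ takes $d$ consecutive values at the vertices. So for $\omega=2\pi/d$ the function $v$ has mean zero on every boundary face. As $\partial_nv$ is constant on each face, the boundary terms vanish and $S(2\pi/d)$ is positive definite. For $\omega=0$ and $c=(1,0,\dots,0)$ we have $v=(1-y/H)_+$, where $H$ is the height of a layer. Its energy per unit boundary area is $1/H-2/H<0$. Hence $S(\omega_1)_{00}<0$ for some $\omega_1\in(0,2\pi/d)$ independent of $m$. It follows that $S(\omega)c=0$ for some $\omega\in(\omega_1,2\pi/d)$ and some $c\ne0$.

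This solution decays exponentially. The rows $2\le j<m$ read
\[
\bar\mu c_{j-1}+\sigma c_j+\mu c_{j+1}=0,\qquad c_m:=0 .
\]
For every real $\xi$, the number $\sigma+2\operatorname{Re}(\mu e^{i\xi})$ is the Dirichlet energy per cell of the discrete plane wave with frequency $(\omega,\dots,\omega,\xi)$. It is at least a constant times $|e^{i\omega}-1|^2\gtrsim1$. Since $\sigma\lesssim1$, we have $2|\mu|\le q\sigma$ with a fixed $q\in[\frac12,1)$. Backward induction gives $|c_j|\le q|c_{j-1}|$ for $j\ge2$. Normalising $\max(|c_0|,|c_1|)=1$, we get $|c_j|\lesssim q^j$.

Let $w\in V_h$ have the nodal values $\chi(z)v(z)$, where $\chi(z):=(1-2|z|_\infty/m)_+$. At every node $\chi(z)A_0(v,\phi_z)=0$. Since $\chi$ changes by $O(1/m)$ between neighbouring nodes,
\[
|A_0(w,\phi_z)|=|A_0(w-\chi(z)v,\phi_z)|\lesssim m^{-1}q^{z_d}.
\]
The left hand side vanishes for $|z|_\infty>m/2+1$. Summing differences along the edges in the $z_d$-direction gives, for $0\le j\le m$,
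\begin{equation}\label{rows}
\sum_{z_d=j,\ |z|_\infty\le m}|\tilde w(z)|^2\lesssim(1+j)\en{\tilde w}^2\qquad\forall\tilde w\in V_h .
\end{equation}
Therefore
\[
\|A_0w\|_*\lesssim m^{-1}m^{(d-1)/2}\sum_{j\ge0}q^j(1+j)^{1/2}\lesssim m^{-1}m^{(d-1)/2}.
\]
Finally, \eqref{rows} with $\tilde w=w$ and $j=0,1$ gives $\en w\gtrsim m^{(d-1)/2}$.
\end{proof}

The proof is local. It is not affected by Neumann conditions on other sides, as used in the computations of \cite{Bu14}.

\subsection{Stable meshes}

\begin{theorem}\label{stable}
Let $d\in\{2,3\}$, $k\ge1$, and let $\cT$ be $(h,\varrho)$-regular. By subdividing only the elements with a face on $\Gamma$, one obtains an $(h,\varrho')$-regular mesh $\cT^+$ with $\beta_0(\cT^+)\gtrsim1$.
\end{theorem}

\begin{proof}
After splitting at incentres, we may assume that no element has two faces on $\Gamma$. Let $K$ have the boundary face $F$, with barycentre $m_F$. For $\varepsilon,\delta\in(0,\frac12]$ put
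\[
F_\varepsilon:=m_F+(1-\varepsilon)(F-m_F),\qquad p_F:=m_F+\delta(x_F-m_F).
\]
Triangulate $F\setminus F_\varepsilon$ using only the vertices of $F$ and $F_\varepsilon$. Join these pieces and $F_\varepsilon$ to $x_F$, and then split $\conv(F_\varepsilon,x_F)$ at $p_F$. The other faces of $K$ are unchanged, so the mesh is conforming. We call $\conv(F_\varepsilon,p_F)$ the cap of $K$. Until $\varepsilon$ and $\delta$ are fixed, constants are independent of them unless indicated.

Let $V^+$ consist of those $v\in V_h$ that are orthogonal to $P_{k-1}(F_\varepsilon)$ on every $F_\varepsilon$. For such $v$ we have $\bp{\partial_nv}v_{F_\varepsilon}=0$, and $v$ has mean zero on $F_\varepsilon$. Poincar\'e's inequality and the trace embedding $H^1(K)\to L^4(F)$ give $|F|^{1/2}\|v\|_{L^4(F)}^2\lesssim h\|\nabla v\|_K^2$. By H\"older's inequality,
\[
\|v\|_F^2\lesssim h\|\nabla v\|_K^2,\qquad\|v\|_{F\setminus F_\varepsilon}^2\lesssim\varepsilon^{1/2}h\|\nabla v\|_K^2 .
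\]
The elements over $F\setminus F_\varepsilon$ have height $H_F$, so \eqref{trace} gives $h\|\partial_nv\|_{F\setminus F_\varepsilon}^2\lesssim\|\nabla v\|_K^2$. We can therefore fix $\varepsilon$ so that, for every $\delta$,
\[
A_0(v,v)\ge(1-C\varepsilon^{1/4})\|\nabla v\|^2\gtrsim\en v^2\qquad\forall v\in V^+ .
\]

Extend $q\in P_{k-1}(F_\varepsilon)$ so that it is constant in the direction $x_F-m_F$. Let $v_q\in V_h$ equal $q\,(1-y/(\delta H_F))$ on the cap and vanish at all other Lagrange nodes. It is supported in $K$. On the cap,
\[
\nabla v_q=(\delta H_F)^{-1}q\,n+O\big(h^{-1}\|q\|_{L^\infty(F_\varepsilon)}\big).
\]
The cap lies in the oblique cylinder of height $\delta H_F$ over $F_\varepsilon$. Up to errors $O(h^{-1})\|q\|_{F_\varepsilon}^2$, its volume term in $A_0(v_q,v_q)$ is thus at most $(\delta H_F)^{-1}\|q\|^2_{F_\varepsilon}$, and its boundary term is $-2(\delta H_F)^{-1}\|q\|^2_{F_\varepsilon}$. The other elements in $K$ are regular uniformly in $\delta$, and all nodal values of $v_q$ are bounded by $\|q\|_{L^\infty(F_\varepsilon)}$. Hence
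\[
A_0(v_q,v_q)\le\big(-(\delta H_F)^{-1}+C(\varepsilon)h^{-1}\big)\|q\|_{F_\varepsilon}^2 .
\]
Fix $\delta$ small. On the span $V^-$ of all the $v_q$ we then have $-A_0(v,v)\gtrsim\en v^2$.

Now $V^+\cap V^-=\{0\}$ and $\dim V^-\ge\operatorname{codim}V^+$, so $V_h=V^+\oplus V^-$. For $v=v^++v^-$, symmetry gives
\[
A_0(v,v^+-v^-)=A_0(v^+,v^+)-A_0(v^-,v^-)\gtrsim\en v\en{v^+-v^-}.\qedhere
\]
\end{proof}

\section{An example in three dimensions}

We finally show that the half order missing from \eqref{error} for $d=3$ cannot be recovered, even for the best value of the parameter in a whole interval.

\begin{theorem}\label{sharp}
Let $\Omega=(0,1)^3$, $k=1$ and $u=(x_1^2-x_2^2)/2$. There are $\varrho=\varrho(G)>0$ and $(h,\varrho)$-regular meshes $\cT$, with $h\to0$, having the following property. For every $\gamma\in[0,G]$, on $\cT$ and on every $\cT^s$ with $|s|\le s_0$, any solution of \eqref{fem} satisfies
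\[
\|\nabla(u-u_h)\|\gtrsim h^{1/2},\qquad\|u-u_h\|\gtrsim h^{3/2},\qquad\|u-u_h\|_{L^\infty(\Omega)}\gtrsim1 .
\]
\end{theorem}

\begin{proof}
\emph{A reference pyramid.} Let $\Pi(H)$ be the pyramid with base $\{|\xi_1|+|\xi_2|\le1,\ \xi_3=0\}$ and apex $(0,0,H)$. Cut the base into four triangles along the axes. Split each of them into three at the point $(\pm\frac16,\pm\frac16,0)$, and join the twelve triangles to the apex. The hat function of $(\frac16,\frac16,0)$ is supported in the quarter $\xi_1,\xi_2\ge0$, where it equals
\[
\phi=\min\big\{6\xi_1,\ 6\xi_2,\ \tfrac32(1-\xi_1-\xi_2-\xi_3/H)\big\}.
\]
The three tetrahedra of this quarter have bases of area $\frac1{12},\frac1{12},\frac13$. On the last base, which we call $E$, we have $\partial_n\phi=3/(2H)$. On the other two $\partial_n\phi=0$. Direct integration gives
\begin{equation}\label{integrals}
\begin{gathered}
\int_{\Pi(H)}|\nabla\phi|^2=\frac{5H}2+\frac1{4H},\qquad\int_{\rm base}\phi\,\partial_n\phi=\frac1{6H},\qquad\int_{\rm base}\phi^2=\frac1{12},\\
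\int_E\xi_1\xi_2=\frac{25}{648},\qquad0\le\int_{\rm base}\xi_1\xi_2\,\phi\le\frac14\int_{\rm base}\phi=\frac1{24}.
\end{gathered}
\end{equation}
Let $H(\gamma)$ be the positive root of $30H-1/H+\gamma=0$. Then $H(G)\le H(\gamma)\le30^{-1/2}$.

\emph{The mesh.} Divide $\Omega$ into $m^3$ cubes, with $m$ a multiple of $4$, and set $h:=1/(\sqrt2\,m)$. Cut each square face into two triangles, and join the triangles on each cube to its centre. Then modify the $m^2/4$ cubes standing on $[\frac14,\frac34]^2\times\{0\}$. In the $i$th of them, lower the centre to the height $hH_i$, and triangulate the bottom pyramid as a congruent copy of $h\Pi(H_i)$. The numbers $H_i$ are taken equally spaced from $H(G)/2$ to $1/2$. The resulting mesh $\cT$ is conforming and $(h,\varrho(G))$-regular.

For small $h$, the construction of $\cT^0$ does not split these pyramids, and $X=(0,0,x_3)$ on them. In $\cT^s$ they are therefore copies of $h\Pi((1+s)H_i)$. Below, the mesh $\cT$ is treated by putting $s=0$. Since $|s|\le1/4$ and the spacing of the $H_i$ is $O(h^2)$, there is an $i$ for which $H:=(1+s)H_i$ satisfies
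\begin{equation}\label{resonance}
|30H-1/H+\gamma|\lesssim h^2,\qquad\text{and hence }\gamma\le1/H .
\end{equation}

\emph{The error.} In the coordinates $\xi$ of this pyramid, $u=h^2\xi_1\xi_2+{}$an affine function. Let $v\in V_h$ be the extension of $\phi$ that is odd in both $\xi_1$ and $\xi_2$, and zero outside the pyramid. By \eqref{integrals} and \eqref{resonance},
\[
|A_\gamma(v,v)|=\tfrac h3\,|30H-1/H+\gamma|\lesssim h^3 .
\]
We have $f=0$, and the affine part of $u$ drops out by symmetry. So the right hand side of \eqref{fem} for this $v$ is
\[
4h^3\Big(\gamma\int_{\rm base}\xi_1\xi_2\,\phi-\frac{25}{432H}\Big)\le-\frac{7h^3}{108H}.
\]
Let $Q$ map a function on the pyramid to its part that is odd in both $\xi_1$ and $\xi_2$. All vertices other than $(\pm\frac16,\pm\frac16,0)$ lie on the two mirror planes, so $Qu_h=\lambda v$ for some $\lambda\in\mathbb R$. By symmetry, $A_\gamma(u_h,v)=\lambda A_\gamma(v,v)$. Equation \eqref{fem} now forces $|\lambda|\gtrsim1$. Finally,
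\[
Q(u-u_h)=h^2\xi_1\xi_2-\lambda v .
\]
The operator $Q$ does not increase the $H^1$-seminorm, the $L^2$-norm or the maximum norm on the pyramid. For $v$ these are comparable to $h^{1/2}$, $h^{3/2}$ and $1$. For $h^2\xi_1\xi_2$ they are smaller by a factor $O(h^2)$. The three bounds follow.
\end{proof}

\section{Conclusion}

Shape regularity and quasi-uniformity do not make the conforming symmetric Nitsche method stable without penalty. For every degree there are meshes on which it is singular and meshes on which it is uniformly stable, and for affine elements the uniform meshes are unstable. In two dimensions this is compatible with the accuracy observed in \cite{Bu14}: optimal convergence for smooth solutions is the typical behaviour, with respect to either the penalty or a small deformation of the mesh. In three dimensions the penalty is needed for accuracy as well, since without it half an order can be lost and uniform convergence can fail. We have not determined whether Theorem \ref{main}(b) holds without splitting elements near the corners, nor whether the three-dimensional rates are sharp for $k\ge2$.

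\begin{thebibliography}{99}\small
\bibitem{APSSS} M. Aizenman, R. Peled, J. Schenker, M. Shamis and S. Sodin. Matrix regularizing effects of Gaussian perturbations. \emph{Commun. Contemp. Math.}, 19:1750028, 2017.
\bibitem{BH} H. J. C. Barbosa and T. J. R. Hughes. The finite element method with Lagrange multipliers on the boundary: circumventing the Babu\v ska--Brezzi condition. \emph{Comput. Methods Appl. Mech. Engrg.}, 85:109--128, 1991.
\bibitem{BCZ} A.-S. Bonnet-Ben Dhia, P. Ciarlet Jr. and C. M. Zw\"olf. Time harmonic wave diffraction problems in materials with sign-shifting coefficients. \emph{J. Comput. Appl. Math.}, 234:1912--1919, 2010.
\bibitem{Bu12} E. Burman. A penalty-free nonsymmetric Nitsche-type method for the weak imposition of boundary conditions. \emph{SIAM J. Numer. Anal.}, 50:1959--1981, 2012.
\bibitem{Bu14} E. Burman. Projection stabilisation of Lagrange multipliers for the imposition of constraints on interfaces and boundaries. \emph{Numer. Methods Partial Differential Equations}, 30:567--592, 2014. arXiv:1203.4116.
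\bibitem{BEMS} E. Burman, A. Ern, I. Mozolevski and B. Stamm. The symmetric discontinuous Galerkin method does not need stabilization in 1D for polynomial orders $p\ge2$. \emph{C. R. Math.}, 345:599--602, 2007.
\bibitem{CLZ} G. Chen, C. Liu and Y. Zhang. Sharp and unified $L^2$ error estimates for the nonsymmetric Nitsche method on convex polytopes. arXiv:2510.05597.
\bibitem{CHM} J.-M. Combes, P. D. Hislop and E. Mourre. Spectral averaging, perturbation of singular spectra, and localization. \emph{Trans. Amer. Math. Soc.}, 348:4883--4894, 1996.
\bibitem{DLSW} A. Demlow, D. Leykekhman, A. H. Schatz and L. B. Wahlbin. Best approximation property in the $W^1_\infty$ norm for finite element methods on graded meshes. \emph{Math. Comp.}, 81:743--764, 2012.
\bibitem{DBDV} G. Dupire, J. P. Boufflet, M. Dambrine and P. Villon. On the necessity of Nitsche term. \emph{Appl. Numer. Math.}, 60:888--902, 2010.
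\bibitem{GLRS} J. Guzm\'an, D. Leykekhman, J. Rossmann and A. H. Schatz. H\"older estimates for Green's functions on convex polyhedral domains and their applications to finite element methods. \emph{Numer. Math.}, 112:221--243, 2009.
\bibitem{Kato} T. Kato. \emph{Perturbation Theory for Linear Operators}. Springer, second edition, 1976.
\bibitem{LSW} D. Lafontaine, E. A. Spence and J. Wunsch. For most frequencies, strong trapping has a weak effect in frequency-domain scattering. \emph{Comm. Pure Appl. Math.}, 74:2025--2063, 2021.
\bibitem{Leh} C. Lehrenfeld. Removing the stabilization parameter in fitted and unfitted symmetric Nitsche formulations. arXiv:1603.00617.
\bibitem{Mou} E. Mourre. Absence of singular continuous spectrum for certain self-adjoint operators. \emph{Comm. Math. Phys.}, 78:391--408, 1981.
\bibitem{Nit} J. Nitsche. \"Uber ein Variationsprinzip zur L\"osung von Dirichlet-Problemen bei Verwendung von Teilr\"aumen, die keinen Randbedingungen unterworfen sind. \emph{Abh. Math. Sem. Univ. Hamburg}, 36:9--15, 1971.
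\bibitem{PW} L. E. Payne and H. F. Weinberger. An optimal Poincar\'e inequality for convex domains. \emph{Arch. Rational Mech. Anal.}, 5:286--292, 1960.
\bibitem{RS} R. Rannacher and R. Scott. Some optimal error estimates for piecewise linear finite element approximations. \emph{Math. Comp.}, 38:437--445, 1982.
\bibitem{SZ} L. R. Scott and S. Zhang. Finite element interpolation of nonsmooth functions satisfying boundary conditions. \emph{Math. Comp.}, 54:483--493, 1990.
\bibitem{Ste} R. Stenberg. On some techniques for approximating boundary conditions in the finite element method. \emph{J. Comput. Appl. Math.}, 63:139--148, 1995.
\bibitem{Weg} F. Wegner. Bounds on the density of states in disordered systems. \emph{Z. Phys. B}, 44:9--15, 1981.
\end{thebibliography}
\end{document}
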